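\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\R}{\mathbb{R}}\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathbb{X}}\newcommand{\A}{\mathbb{A}}
\newcommand{\M}{\mathcal{M}}\newcommand{\HH}{\mathcal{H}}
\newcommand{\p}{\partial}\newcommand{\sgn}{\operatorname{sgn}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{The sharp modulus of continuity\\ and the jumps of the Peierls barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Peierls barrier $P_\omega(\xi)$ of a monotone variational problem of finite range on $\Z^d$. For $d=1$, Mather and Mramor--Rink bounded $|P_\omega(\xi)-P_{q/p}(\xi)|$ by a multiple of $1/p+|p\omega-q|$. We show that this quantity can be replaced by its square, and that the exponent two is optimal. More generally, in every dimension, the barriers of two rotation vectors differ by $O(N^{-2})$ if no resonance of order less than $N$ separates them.

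We also prove that $\omega\mapsto P_\omega(\xi)$ is a pure jump function of locally bounded variation, and that the barrier is a Lipschitz function of the potential.
\end{abstract}

\section{Introduction}
This paper concerns the recurrence relations
\begin{equation}\label{rec}
\sum_{i\in\Z^d}\frac{\p}{\p x_k}S\big((x_{i+j})_{j\in I}\big)=0\qquad(k\in\Z^d)
\end{equation}
for configurations $x:\Z^d\to\R$. Here $I\subset\Z^d$ is finite, and the local potential $S:\R^I\to\R$ is periodic and monotone in the sense of Section \ref{setting}. The main examples are Frenkel--Kontorova crystals and, for $d=1$ and $I=\{0,1\}$, area-preserving twist maps.

Aubry--Mather theory \cite{AL,KLR,MR2} provides, for each $\omega\in\R^d$, a nonempty set $\M_\omega$ of Birkhoff global minimizers with rotation vector $\omega$. This set is called a \emph{foliation} if $x_0$ takes every real value as $x$ runs through it, and a \emph{lamination} if not. For twist maps, foliations describe invariant circles. The Peierls barrier $P_\omega(\xi)\ge0$ is the action that one must pay to impose $x_0=\xi$, and it tells the two cases apart.

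To pass from periodic to quasi-periodic minimizers, one has to know how $P_\omega$ varies with $\omega$. For twist maps, Mather \cite{M87} proved that
\begin{equation}\label{old}
|P_\omega(\xi)-P_{q/p}(\xi)|\le C\,(1/p+|p\omega-q|).
\end{equation}
In his work on the destruction of invariant circles \cite{M88}, he added the one-sided bound $|P_\omega(\xi)-P_{q/p+}(\xi)|\le C|p\omega-q|$ for $\omega>q/p$. Mramor and Rink \cite{MR} extended \eqref{old} to any finite range in dimension one. They conjectured that an extension to lattices and to elliptic PDEs is possible. Better bounds have been obtained for particular generating functions by exploiting hyperbolicity, see \cite{W}, but we know of no improvement of the general estimates.

We determine the optimal bound in every dimension. A \emph{period} of $\omega\in\R^d$ is an element of
$$\Gamma_\omega:=\{k\in\Z^d\mid k\cdot\omega\in\Z\}.$$
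Let $\lambda(\omega)$ be the Euclidean length of a shortest nonzero period. If there is none, then $\lambda(\omega):=\infty$ and $\omega$ is \emph{nonresonant}. With $\sgn 0=0$ and $\min\emptyset=\infty$, put
$$N(\omega,\omega'):=\min\{|k|\mid k\in\Z^d,\ \sgn(k\cdot\omega-l)\ne\sgn(k\cdot\omega'-l)\text{ for some }l\in\Z\}.$$
For $d=1$ we have $\lambda(q/p)=p$ if $q/p$ is in lowest terms, and for $\omega<\omega'$ the number $N(\omega,\omega')$ is the least denominator of a fraction in $[\omega,\omega']$.

\begin{theorem}\label{main}
Suppose that $S$ satisfies conditions {\bf A} and {\bf B} of Section \ref{setting}. For each $L>0$ there is a $C$ such that, for all $|\omega|,|\omega'|\le L$ and all $\xi\in\R$,
\begin{equation}\label{new}
|P_\omega(\xi)-P_{\omega'}(\xi)|\le \frac{C}{N(\omega,\omega')^2}.
\end{equation}
The constant depends on $S$ only through a local bound for its second derivatives.
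\end{theorem}

\begin{corollary}\label{cor}
For rotation vectors of length at most $L$, the following hold uniformly in $\xi$.
\begin{itemize}
\item[(i)] For $p\ge1$ and $q\in\Z^d$,
$$|P_\omega(\xi)-P_{q/p}(\xi)|\le C\Big(\frac1{\lambda(q/p)}+|p\omega-q|\Big)^2.$$
\item[(ii)] If $d=1$, the one-sided limits $P_{q/p\pm}(\xi)$ exist, and $|P_\omega(\xi)-P_{q/p\pm}(\xi)|\le C|p\omega-q|^2$ when $\pm(\omega-q/p)>0$.
\item[(iii)] The barrier is continuous at every nonresonant $\omega$. If $|k\cdot\omega-l|\ge\gamma|k|^{-\tau}$ for all $k\ne0$ and $l$, with $\gamma>0$, then $|P_\omega(\xi)-P_{\omega'}(\xi)|\le C(|\omega-\omega'|/\gamma)^{2/(1+\tau)}$.
\end{itemize}
\end{corollary}

Thus both of Mather's bounds can be squared. The H\"older exponent $1/(2\tau)$ of \cite{MR} becomes $2/(1+\tau)$, so for $d=1$ the barrier is Lipschitz at numbers of constant type. The case $d\ge2$ gives the extension to lattices proposed in \cite{MR}; we do not treat PDEs. In Section \ref{sharp} we construct a smooth twist map for which $N^{-2}$ in \eqref{new} cannot be replaced by $o(N^{-2})$.

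Our second result says that all the variation of the barrier comes from its jumps at resonances. Let $\beta:\R^d\to\R$ be the minimal average action. It is convex, so its Laplacian $\Delta\beta$ is a locally finite positive measure.

\begin{theorem}\label{bv}
Under conditions {\bf A} and {\bf B}, the function $P:\omega\mapsto P_\omega(\xi)$ has locally bounded variation for each $\xi$, and
\begin{equation}\label{measure}
|\nabla P|\le\lambda^{-1}\,\Delta\beta\quad\text{as measures.}
\end{equation}
In particular, $\nabla P$ is carried by the resonant hyperplanes. If $d=1$, put $J(q/p):=(\beta'_+(q/p)-\beta'_-(q/p))/p$ for $q/p$ in lowest terms. Then
\begin{equation}\label{jumps}
0\le P_{q/p}(\xi)-P_{q/p\pm}(\xi)\le J(q/p),\qquad
|P_\omega(\xi)-P_{\omega'}(\xi)|\le\sum_{\alpha\in\Q\cap[\omega,\omega']}J(\alpha).
\end{equation}
\end{theorem}

The upper bound for the jump can be attained (Example \ref{equality}). The corners of $\beta$ were studied by Mather \cite{M90} and, on lattices, by Senn \cite{Se}. A related result for twist maps is that weak KAM solutions can be chosen Lipschitz in the cohomology class \cite{AZ}.

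Finally, Theorem \ref{lip} shows that $P_\omega$ is Lipschitz in $S$ for the $C^1$ norm. Continuity in $S$ was proved for $d=1$ in \cite{MR}, and Chen and Cheng \cite{CC} proved $1/3$-H\"older dependence on a twist map. As a consequence, laminations are robust in all dimensions.

As in \cite{M87,MR}, we cut and reconnect configurations at places chosen by the pigeonhole principle. Our reconnection only permutes values, so its first-order cost vanishes. We combine this with an exact monotonicity property (Theorem \ref{mono}) and with the geometry of numbers.

\section{Periodic Aubry--Mather theory}
\subsection{Monotone variational problems}\label{setting}
Choose $r\ge1$ with $|j|\le r$ for all $j\in I$. We assume that $S\in C^2(\R^I)$ satisfies:
\begin{itemize}
\item[{\bf A.}] Periodicity: $S(z+1)=S(z)$, where $1$ is added to each coordinate.
\item[{\bf B.}] Monotonicity: $\p_{j,k}S\le0$ for $j\ne k$.
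\end{itemize}
The strict twist and coercivity conditions of \cite{MR} will not be needed. Write $\wedge$ and $\vee$ for the coordinatewise minimum and maximum. Integrating {\bf B} gives the standard inequality
\begin{equation}\label{minmax}
S(z\wedge z')+S(z\vee z')\le S(z)+S(z').
\end{equation}
The set $\X_K:=\{z\in\R^I\mid |z_j-z_k|\le K\text{ for all }j,k\}$ is convex, and compact modulo $z\mapsto z+1$. We fix $L>0$ and let $\kappa$ be a bound for all $|\p_{j,k}S|$ on $\X_{2r(L+1)+2}$.

Equation \eqref{rec} is the stationarity condition for the formal sum $W(x)=\sum_iS((x_{i+j})_{j\in I})$. A configuration $x$ is a \emph{global minimizer} if $W(y)-W(x)\ge0$ whenever $y-x$ has finite support, the difference being taken term by term. It is \emph{Birkhoff} if its translates $(x_{i+k}+l)_i$, with $(k,l)\in\Z^d\times\Z$, are totally ordered. It has \emph{rotation vector} $\omega$ if $x_k-k\cdot\omega$ is bounded.

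\subsection{Periodic configurations}
A \emph{type} is a vector $v=(p,q)\in\Z\times\Z^d$ with $p\ge1$. Let
$$\A_p:=\{a:\Z\to\R\mid a_{n+p}=a_n+1\text{ for all }n\}.$$
The \emph{rows} and the \emph{action} of $a\in\A_p$ for the type $v$ are
$$R_n:=(a_{n+q\cdot j})_{j\in I},\qquad W_v(a):=\sum_{n=0}^{p-1}S(R_n).$$
The action is invariant under shifts of the index of $a$.

Suppose that $v$ is primitive. Then $a_{q\cdot k+pl}=x_k+l$ defines a bijection between $\A_p$ and the \emph{periodic configurations} of rotation vector $q/p$, that is, those with $x_{i+k}=x_i+k\cdot q/p$ for all $k\in\Gamma_{q/p}$. Under this bijection $W_v$ is the action summed over $\Z^d/\Gamma_{q/p}$. For $d=1$ it is the periodic action of \cite{MR}.

We shall often use that
\begin{equation}\label{sum}
\sum_{n=0}^{p-1}a_{n+s}=s+\sum_{n=0}^{p-1}a_n\qquad(a\in\A_p,\ s\in\Z).
\end{equation}
If $a$ is nondecreasing, then $|a_m-a_n-(m-n)/p|\le1$. In that case its rows lie in $\X_{2r|q/p|+1}$, and $x_k=a_{q\cdot k}$ is Birkhoff.

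\subsection{A rearrangement lemma}
To add and subtract configurations, we use a finite version of the holonomic measures of Ma\~n\'e \cite{Ma}.

\begin{definition}
An \emph{array} of type $(p,q)$ is a list of rows $z^0,\dots,z^{p-1}\in\R^I$ such that neither the multiset $\{z^n_j\bmod1\mid 0\le n<p\}$ nor the number $\sum_nz^n_j-q\cdot j$ depends on $j\in I$. The multiset is the \emph{trace} of the array, and $\sum_nS(z^n)$ is its \emph{action}.
\end{definition}

By \eqref{sum}, any $p$ consecutive rows of an $a\in\A_p$ form an array. The union of arrays of types $v$ and $w$ is an array of type $v+w$. Likewise, removing an array of type $w$ from one of type $v+w$ leaves one of type $v$. The following is a periodic form of the rearrangement inequality of Lorentz \cite{Lo}.

\begin{lemma}\label{sort}
For each array of type $v=(p,q)$ there is a nondecreasing $a\in\A_p$ with the same trace such that $W_v(a)$ is at most the action of the array.
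\end{lemma}
\begin{proof}
Consider the arrays with the same type and trace and with no larger action. Choose one that minimizes $\Phi:=\sum_n\sum_{j,k}(z_j^n-z_k^n)^2$. This is possible because, up to adding integers to rows, only finitely many of them satisfy a given bound on $\Phi$.

Suppose that $z=z^m$ and $z'=z^n+l$ are not comparable for some $l\in\Z$. Replace $z^m,z^n$ by $z\wedge z',z\vee z'$. Type and trace are unchanged, and by \eqref{minmax} the action does not increase. The contribution of $(j,k)$ to $\Phi$ changes by $2(z_j-z'_j)(z_k-z'_k)$ if this product is negative, and is otherwise unchanged. So $\Phi$ decreases, a contradiction.

Hence all integer translates of the rows are comparable. Translate the rows so that their coordinate means lie in $[0,1)$, number them in increasing order, and set $z^{n+p}:=z^n+1$. Now each column $n\mapsto z_j^n$ is a nondecreasing enumeration of the lift of the trace to $\R$. Therefore $z_j^n=a_{n+s_j}$ for a single nondecreasing $a\in\A_p$ and some integers $s_j$. By \eqref{sum}, $s_j-q\cdot j$ is independent of $j$. After a shift of $a$, the $z^n$ are its rows.
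\end{proof}

\section{The Peierls barrier}
Fix $\xi\in\R$. No constant below depends on $\xi$, and we usually omit it from the notation.

\subsection{Constrained minima and subadditivity}
For a type $v=(p,q)$, define
$$F(v):=\min_{a\in\A_p}W_v(a),\qquad G(v):=\min_{a\in\A_p,\ a_0=\xi}W_v(a).$$
By Lemma \ref{sort} and compactness, both minima are attained at nondecreasing sequences. The lemma also shows that $F(v)$ is the least action of an array of type $v$, and that $G(v)$ is the least action of such an array with $\xi\bmod1$ in its trace.

\begin{proposition}\label{axioms}
For all types $v=(p,q)$, $w$ and all integers $m\ge1$,
\begin{align}
F(v+w)&\le F(v)+F(w),& G(v+w)&\le G(v)+F(w),\label{sub}\\
F(mv)&=mF(v),& G(mv)&=G(v)+(m-1)F(v).\label{hom}
\end{align}
Moreover, $0\le G(v)-F(v)\le\kappa|I|^2$ if $|q/p|\le L+1$.
\end{proposition}
\begin{proof}
Taking unions of arrays proves \eqref{sub}. An element $a\in\A_{mp}$ consists of $m$ independent elements $(a_{s+mn})_n\in\A_p$, $0\le s<m$, and $W_{mv}(a)$ is the sum of their actions $W_v$. Only the first of them is affected by the constraint. This proves \eqref{hom}.

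For the last claim, take a nondecreasing minimizer $a$ with $|a_0-\xi|\le1$, and let $\chi$ be the indicator function of $p\Z$. The function $t\mapsto W_v(a+t\chi)$ is stationary at $0$. For $|t|\le1$ its second derivative is at most $\kappa\sum_{n=0}^{p-1}(\sum_j\chi_{n+q\cdot j})^2\le\kappa|I|^2$. Now take $t=\xi-a_0$.
\end{proof}

For $d=1$, inequalities of the form \eqref{sub} also occur in \cite[Section 4.2]{MR}.

\subsection{Definition of the barrier}
By \eqref{hom}, the numbers
$$\beta(q/p):=F(p,q)/p,\qquad P_{q/p}(\xi):=G(p,q)-F(p,q)$$
depend only on the quotient $q/p\in\Q^d$. They are the \emph{minimal average action} and the \emph{periodic Peierls barrier}.

\begin{definition}\label{def}
For $\omega\in\R^d$, let $E_\omega:=\{\alpha\in\R^d\mid k\cdot\alpha=k\cdot\omega\text{ for all }k\in\Gamma_\omega\}$. Rational points are dense in this affine space, and we set
$$P_\omega(\xi):=\lim_{\alpha\to\omega,\ \alpha\in E_\omega\cap\Q^d}P_\alpha(\xi).$$
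\end{definition}

The existence of the limit is proved in Section \ref{proofmain}; until then we use only rational vectors. We have $E_\omega=\{\omega\}$ for rational $\omega$ and $E_\omega=\R^d$ for nonresonant $\omega$. So for $d=1$ this is the definition of \cite{MR}.

The function $\beta$ is locally bounded on $\Q^d$, and by \eqref{sub} it is convex for rational weights. Hence it is locally Lipschitz and extends to a convex function on $\R^d$. On $\HH:=(0,\infty)\times\R^d$ we write
$$F(s,y):=s\beta(y/s),\qquad P(s,y):=P_{y/s}(\xi).$$
Then $F$ is convex and homogeneous of degree one. Its right and left derivatives $\p_w^\pm F(v):=\frac{d^\pm}{dt}\big|_{t=0}F(v+tw)$ are homogeneous of degree zero in $v$, and so is $P$.

\section{Two fundamental estimates}
\subsection{A monotonicity theorem}
The first estimate bounds the variation of the barrier by that of the slope of $F$.

\begin{theorem}\label{mono}
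Let $w\in\Z^{1+d}$, let $t>0$ be rational, and let $v$ and $v'=v+tw$ be rational points of $\HH$. Then
$$-\big(\p_w^-F(v')-\p_w^-F(v)\big)\le P(v')-P(v)\le\p_w^+F(v')-\p_w^+F(v).$$
\end{theorem}
\begin{proof}
The left inequality is the right one for $(v',v,-w)$, so we prove the right one. By homogeneity we may multiply $v$ and $t$ by a common denominator. By telescoping, we may then assume that $v$ is integral and $t=1$.

For large $m$ the vector $mv'-v$ is a type, and Proposition \ref{axioms} gives
$$P(v')+mF(v')=G(mv')\le G(v)+F(mv'-v).$$
Since $mv'-v=(m-1)v'+w$, this means that
$$P(v')-P(v)\le F(v)-F(v')+(m-1)\Big[F\Big(v'+\frac{w}{m-1}\Big)-F(v')\Big].$$
The last term tends to $\p_w^+F(v')$ as $m\to\infty$. By convexity, $F(v)-F(v')\le-\p_w^+F(v)$.
\end{proof}

\subsection{A splitting theorem}
The second estimate is the source of the exponent two. It says that a configuration of type $(p,q)$ can be split off from a minimizer of rotation vector $\omega$ at a cost of order $|p\omega-q|^2$. Put $C_1:=4r^2|I|^2(|I|+1)\kappa$.

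\begin{theorem}\label{split}
Let $w=(p,q)$ be a type and let $\omega\in\Q^d$ satisfy
\begin{equation}\label{near}
|\omega|\le L+1,\qquad|p\omega-q|<1/(2r).
\end{equation}
Then $F(w)-\p_w^-F(1,\omega)\le C_1|p\omega-q|^2$.
\end{theorem}
\begin{proof}
Write $\varepsilon=|p\omega-q|$. Choose an integer $M\ge2$ for which $\hat q:=Mp\omega$ is integral, and put $\hat v:=(Mp,\hat q)$. Let $a\in\A_{Mp}$ be a nondecreasing minimizer of $W_{\hat v}$. Its rows satisfy $R_n\le R_{n+1}$. Set
$$h:=Mq-\hat q,\qquad H:=\max_{j\in I}|h\cdot j|\le rM\varepsilon<M/2.$$

{\bf Step 1.} Let $\delta_n:=\|R_{n+H}-R_{n-H}\|_{\ell^1}$. By \eqref{sum}, $\sum_{n=0}^{Mp-1}\delta_n=2H|I|$. So there is an $s$ for which the indices $n_i:=s+Mi$ satisfy
\begin{equation}\label{pigeon}
\sum_{i=0}^{p-1}\delta_{n_i}\le 2H|I|/M\le2r|I|\varepsilon.
\end{equation}
The rows $R_n$ with $s-H\le n<s-H+Mp$ form an array of type $\hat v$ and action $F(\hat v)$. It contains the $p$ disjoint blocks $|n-n_i|\le H$, $0\le i<p$.

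{\bf Step 2.} For each $i$ and each $j\in I$, exchange the $j$-th entries of the rows with indices $n_i$ and $n_i+h\cdot j$. The $j$-th entry of row $n_i$ becomes
$$a_{n_i+h\cdot j+\hat q\cdot j}=a_{s+M(i+q\cdot j)}.$$
Thus the new rows $n_0,\dots,n_{p-1}$ are the rows of $(a_{s+Mi})_i\in\A_p$ for the type $w$. We have only permuted entries within columns, so the other rows form an array of type $\hat v-w$. The new total action is therefore at least $F(w)+F(\hat v-w)$.

{\bf Step 3.} In block $i$ at most $|I|+1$ rows have changed, and their sum has not. Before and after the exchange they lie between $R_{n_i-H}$ and $R_{n_i+H}\le R_{n_i-H}+1$, hence in $\X_{2r(L+1)+2}$. Expand $S$ around $R_{n_i-H}$. The constant and linear terms cancel between the old and new rows, and each remainder is at most $\frac12\kappa\delta_{n_i}^2$ in absolute value. With \eqref{pigeon} we obtain
$$F(w)+F(\hat v-w)-F(\hat v)\le(|I|+1)\kappa\sum_i\delta_{n_i}^2\le C_1\varepsilon^2.$$
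Finally, $\hat v=Mp\,(1,\omega)$, so $F(\hat v-w)-F(\hat v)\to-\p_w^-F(1,\omega)$ as $M\to\infty$.
\end{proof}

\subsection{A comparison of barriers along rays}
Assume \eqref{near}, and let $v=(1,\omega)$ and $v'=v+tw$ with $t>0$ rational. By convexity and subadditivity, the four derivatives in Theorem \ref{mono} lie between $\p_w^-F(v)$ and $F(w)$. So Theorem \ref{split} gives
\begin{equation}\label{ray}
|P_{\omega_t}-P_\omega|\le C_1|p\omega-q|^2,\qquad\omega_t:=\frac{\omega+tq}{1+tp}=\frac qp+\frac{\omega-q/p}{1+tp}.
\end{equation}
By the Cauchy criterion, the radial limit
$$P(\alpha;e):=\lim_{t\downarrow0,\ t\in\Q}P_{\alpha+te}$$
therefore exists for all $\alpha,e\in\Q^d$. Letting $t\to\infty$ in \eqref{ray}, we find that \eqref{near} implies
\begin{equation}\label{radial}
|P_\omega-P(q/p;\,p\omega-q)|\le C_1|p\omega-q|^2.
\end{equation}
We also need to change the direction $e$. For $\alpha\in\Q^d$, the lattice dual to $\Gamma_\alpha$ is $\Gamma_\alpha^*=\Z^d+\Z\alpha$. Each of its elements can be written as $q-p\alpha$ with $p$ positive and arbitrarily large.

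\begin{lemma}\label{turn}
Let $\alpha,e\in\Q^d$ with $|\alpha|<L+1$, and let $u\in\Gamma_\alpha^*$ with $|u|<1/(2r)$. Then $|P(\alpha;e+tu)-P(\alpha;e)|\le C_1|u|^2$ for all $t\in\Q$.
\end{lemma}
\begin{proof}
Changing the sign of $u$ if necessary, we may assume $t>0$. Write $u=q-p\alpha$ with $p\ge1$, and put $\omega=\alpha+\varepsilon e$ for small rational $\varepsilon>0$. Then $p\omega-q=p\varepsilon e-u$ and $\omega_{\varepsilon t}=\alpha+\varepsilon(e+tu)/(1+\varepsilon tp)$. Apply \eqref{ray} and let $\varepsilon\to0$.
\end{proof}

\section{The modulus of continuity}
We shall join two rotation vectors by a bounded number of the moves in \eqref{radial} and Lemma \ref{turn}, each of cost $O(N^{-2})$.

\subsection{A lemma on lattices}
We use Mahler's transference theorem \cite[Chapter VIII]{Ca} in the following form. There is a $\mu=\mu(n)$ with this property. Let $\Lambda$ be a lattice in a Euclidean space of dimension at most $n$. Let $\mathcal K$ be a symmetric convex body, with polar body $\mathcal K^\circ$, whose interior contains no nonzero point of $\Lambda$. Then $\Lambda^*\cap\mu\mathcal K^\circ$ spans the space, and every translate of $\mu\mathcal K^\circ$ meets $\Lambda^*$. (The second assertion follows from the first, with a larger $\mu$, by rounding coordinates.)

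\begin{lemma}\label{lattice}
For each $n$ there is a $D\ge1$ for which the following holds. Let $\Gamma\subset\R^n$ be a lattice and $N>0$. Call $k\in\Gamma$ \emph{short} if $|k|\le N$, and let $V$ be the span of the short vectors.
\begin{itemize}
\item[(a)] $V^\perp$ is spanned by vectors of $\Gamma^*$ of length less than $D/N$.
\item[(b)] Let $e,e'\in V\setminus\{0\}$ satisfy $\sgn(k\cdot e)=\sgn(k\cdot e')$ for all short $k$. Then there are $u\in\Gamma^*\setminus V^\perp$ and rational $s,s'>0$ with $|u-se|<D/N$ and $|u-s'e'|<D/N$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Choose a basis $k_1,\dots,k_m$ of $V$ consisting of short vectors. Write any $k\in\Gamma\setminus V$ as $\sum_i\theta_ik_i+k'$ with $k'\in V^\perp$. By Dirichlet's theorem there are integers $1\le j\le(2n)^n$ and $l_i$ with $|j\theta_i-l_i|\le1/(2n)$. The vector $jk-\sum_il_ik_i$ is not in $V$, so it is not short. Hence $N<N/2+j|k'|$.

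So the nonzero vectors of the orthogonal projection of $\Gamma$ to $V^\perp$ are longer than $N/(2(2n)^n)$. The dual of this projected lattice is $\Gamma^*\cap V^\perp$, and transference gives (a).

(b) Let $\Lambda$ be the orthogonal projection of $\Gamma^*$ to $V$. Its dual is $\Gamma\cap V$. We first find a nonzero $\bar u\in\Lambda$ near both rays $\R_+e$ and $\R_+e'$, and for this we normalize $|e|=|e'|=1$. Put $\rho=6\mu/N$ and
$$\mathcal K_T:=\{y\in V\mid |y\cdot e|\le T,\ |y-(y\cdot e)e|\le\rho\}.$$
By Minkowski's theorem there is a least $T\ge0$ for which $\mathcal K_T$ contains a nonzero $\bar u\in\Lambda$. We may take $\bar u\cdot e=T$, so that $|\bar u-Te|\le\rho$. We claim that $T|e-e'|\le5\rho$.

This is clear if $T\le\rho$. It is also clear if $\dim V=1$, because then $e=e'$. Otherwise write $e'=e\cos\theta+f\sin\theta$, with $0\le\theta\le\pi$ and $f\in V$ a unit vector orthogonal to $e$. By transference, the set $-(2\mu/T)e+(2\mu/\rho)f+\mu\mathcal K_T^\circ$ contains some $k\in\Gamma$. The components of a point of $\mathcal K_T^\circ$ along $e$ and orthogonal to $e$ have lengths at most $1/T$ and $1/\rho$. Hence
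$$-3\mu/T\le k\cdot e<0,\qquad k\cdot f\ge\mu/\rho,\qquad|k|\le3\mu/T+3\mu/\rho\le N.$$
By hypothesis $k\cdot e'<0$. This forces $\cos\theta>0$ and $T\sin\theta<3\rho$. Therefore $T|e-e'|\le\sqrt2\,T\sin\theta<5\rho$, as claimed.

So $\bar u$ is within $6\rho$ of both rays. By (a), it is the projection of some $u\in\Gamma^*$ with $|u-\bar u|=O(1/N)$. Enlarging $D$ gives (b), where the strict inequalities allow us to take $s,s'$ positive and rational.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}
Fix a $D$ that works in Lemma \ref{lattice} for $n=d$ and $n=d+1$.

\begin{proposition}\label{directions}
Let $N>2rD$ and $\eta:=C_1D^2/N^2$. Let $\alpha\in\Q^d$ with $|\alpha|<L+1$, and let $m$ be the dimension of the span $V$ of its short periods. If $e,e'\in\Q^d$ satisfy $\sgn(k\cdot e)=\sgn(k\cdot e')$ for all short periods $k$, then
$$|P(\alpha;e)-P(\alpha;e')|\le(m+1)(2d+2)\eta.$$
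\end{proposition}
\begin{proof}
We use induction on $m$. The orthogonal projection of $e$ to $V$ is rational. By Lemma \ref{lattice}(a), it differs from $e$ by a rational combination of at most $d$ vectors of $\Gamma_\alpha^*$ shorter than $D/N$. By Lemma \ref{turn} we may therefore replace $e$ and $e'$ by their projections, at a total cost of $2d\eta$. If one projection vanishes, then so does the other, and we are done. This covers $m=0$.

Otherwise take $u,s,s'$ from Lemma \ref{lattice}(b), write $u=q-p\alpha$ with $p$ large, and put $\omega=\alpha+se/p$ and $\omega'=\alpha+s'e'/p$. Then $p\omega-q=se-u$ and $p\omega'-q=s'e'-u$. By \eqref{radial},
$$|P_\omega-P(q/p;se-u)|\le\eta,\qquad|P_{\omega'}-P(q/p;s'e'-u)|\le\eta.$$
For large $p$, the short periods of $q/p=\alpha+u/p$ are exactly the short periods of $\alpha$ that are orthogonal to $u$. Their span has dimension less than $m$, since $u\notin V^\perp$. Each of them has scalar products of equal sign with $se-u$ and $s'e'-u$. The induction hypothesis at $q/p$ now gives
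$$|P_\omega-P_{\omega'}|\le2\eta+m(2d+2)\eta.$$
Let $p\to\infty$ and add the cost $2d\eta$ of the projections.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
First let $\omega\ne\omega'$ be rational, and put $N:=N(\omega,\omega')/2$. If $N\le2rD(1+L)$, then \eqref{new} follows from the bound $0\le P\le\kappa|I|^2$.

Otherwise apply Lemma \ref{lattice}(b) to $\Gamma=\Z^{1+d}$, $e=(1,\omega)$ and $e'=(1,\omega')$. We obtain an integer vector $(p,q)\ne0$ with $p>-1$ and
$$|p\omega-q|,\ |p\omega'-q|<(1+L)D/N<1/(2r).$$
Here $p=0$ would force $q=0$, so $p\ge1$ and $|q/p|<L+1$. If $k$ is a short period of $q/p$, then $l=k\cdot q/p$ is an integer. Hence $k\cdot(p\omega-q)=p(k\cdot\omega-l)$ has the same sign as $k\cdot(p\omega'-q)$. By \eqref{radial} and Proposition \ref{directions},
$$|P_\omega-P_{\omega'}|\le\big(2(1+L)^2+2(d+1)^2\big)C_1D^2/N^2.$$
This proves \eqref{new} for rational vectors.

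It is immediate from the definition that $N(\omega,\omega'')\ge\min\{N(\omega,\omega'),N(\omega',\omega'')\}$, and that $N(\alpha,\omega)\to\infty$ as $\alpha\to\omega$ within $E_\omega$. So the rational case, with $L+1$ in place of $L$, shows that the limit in Definition \ref{def} exists and that \eqref{new} passes to the limit.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $k\cdot\omega-l$ and $k\cdot\omega'-l$ have different signs, then both are at most $|k||\omega-\omega'|$ in absolute value. For $\omega'=q/p$, either $k\cdot q/p=l$ and thus $|k|\ge\lambda(q/p)$, or $1/p\le|k||\omega-q/p|$. This proves (i).

A fraction in $(q/p,\omega]$ or $[\omega,q/p)$ has denominator at least $1/|p\omega-q|$, which proves (ii). For nonresonant $\omega$ we have $N(\omega,\omega')\to\infty$ as $\omega'\to\omega$. In the Diophantine case, the first observation gives $N(\omega,\omega')^{1+\tau}\ge\gamma/|\omega-\omega'|$. This proves (iii).
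\end{proof}

\subsection{Optimality}\label{sharp}
\begin{proposition}
There are a $C^\infty$ function $S(x,y)$, satisfying {\bf A}, $\p_{x,y}S<0$ and $S(x,y)\ge\frac12(y-x)^2$, and a constant $c>0$ such that
$$P_{1/n}(\tfrac12)-P_{1/(5n)}(\tfrac12)\ge c/n^2\quad\text{for all }n\ge2.$$
\end{proposition}
Since $N(1/n,1/(5n))=n$, the order in \eqref{new} is optimal for twist maps. Regarding $S$ as a potential that couples sites in only one coordinate direction gives the same conclusion under {\bf A} and {\bf B} for every $d$.

\begin{proof}
Let $U\ge0$ be smooth and $1$-periodic, with $|U''|\le1$, $U=0$ on $[-\frac14,\frac14]$ and $U(\frac12)>0$. Let $h_T(x,y)$ be the minimum of $\int_0^T(\frac12\dot\gamma^2+U(\gamma))\,dt$ over paths from $x$ to $y$. For $0<T<\pi$ this functional is uniformly convex. Thus minimizers are unique and have no conjugate points, $h$ is smooth in $(T,x,y)$, and $\p_{x,y}h_T<0$.

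Choose an open interval $O\ni\frac12$ with $\int_O(2U)^{-1/2}<\frac12$. Let $\chi:\R^2\to[0,1]$ be smooth and satisfy {\bf A}. We require that it vanishes unless $x\in O+\Z$ and $|y-x|\le2$, and that $\chi(\frac12,y)=1$ for $\frac12\le y\le\frac32$. For a small fixed $\varepsilon\in(0,\frac12)$, the function
$$S(x,y):=h_{1-\varepsilon\chi(x,y)}(x,y)$$
has the first three properties in the statement.

For $E>0$ we have $\frac12\dot\gamma^2+U\ge\sqrt{2(U+E)}\,\dot\gamma-E$. So a path that advances by $1$ in time $T$ has action at least $\Sigma(E)-TE$, where $\Sigma(E):=\int_0^1\sqrt{2(U+E)}$. Equality holds for solutions of $\dot\gamma=\sqrt{2(U+E)}$, and these cross $O$ in time less than $\frac12$. Let $E_T$ be the energy at which they advance by $1$ in time $T$. From $T=\int_0^1(2(U+E_T))^{-1/2}$ we get
$$1/(8T^2)\le E_T\le1/(2T^2).$$

A sequence of type $(n,1)$ corresponds to a path of duration at most $n$. The duration is at most $n-\varepsilon$ if the sequence is nondecreasing and $a_0=\frac12$. Hence, for $\xi=\frac12$ and every $E>0$,
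$$F(n,1)\ge\Sigma(E)-nE,\qquad G(n,1)\ge\Sigma(E)-(n-\varepsilon)E.$$
The first bound is an equality for $E=E_n$: sample a solution at unit time steps that miss $O+\Z$. The second is an equality for $E=E_{n-\varepsilon}$: sample the solution with $\gamma(0)=\frac12$ at times $0,1-\varepsilon,\dots,n-\varepsilon$. It follows that
$$\frac{\varepsilon}{8n^2}\le\varepsilon E_n\le P_{1/n}(\tfrac12)\le\varepsilon E_{n-\varepsilon}\le\frac{2\varepsilon}{n^2}.$$
We can take $c=\varepsilon(\frac18-\frac2{25})$.
\end{proof}

The term $1/p^2$ in Corollary \ref{cor}(i) is also needed, at every rational number, if $C$ is to depend only on a bound for the second derivatives.

\begin{example}
Given $q/p\in\Q$ in lowest terms, let $S(x,y)=\frac12(y-x)^2+4p^{-2}\sin^2(\pi px)$ and $\xi=1/(2p)$. The second derivatives are bounded independently of $p$. In the variables $u_i=px_i-qi$ the constraint is $u_0=\frac12$, and up to a constant the periodic action is $p^{-2}$ times
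$$\sum_i\Big(\tfrac12(u_{i+1}-u_i)^2+4\sin^2(\pi u_i)\Big).$$
For rotation number $q/p$ we have $u_{i+p}=u_i$, so $P_{q/p}(\xi)\ge4/p^2$.

For rotation number $q'/p'$ with $pq'-qp'=1$ and $p'\ge2$, we have $u_{i+p'}=u_i+1$. The sequence $\dots,0,\frac12,1,\dots$ gives the sum $4.25$. Every sequence gives at least $0.32$: either some $u_i$ is at distance at least $0.1$ from $\Z$, or some step has length at least $0.8$. Letting $p'\to\infty$, we obtain $P_{q/p}(\xi)-P_{q/p+}(\xi)\ge0.07/p^2$.
\end{example}

\section{The jumps of the Peierls barrier}
\begin{proof}[Proof of Theorem \ref{bv}]
The function $P$ is locally bounded on $\HH$ and, by Corollary \ref{cor}(iii), continuous almost everywhere. For $w=(p,q)\in\Z^{1+d}$ the same is true of $\p_w^+F$, because $F$ is convex. So for each rational $t>0$, the right inequality of Theorem \ref{mono} extends from rational $v$ to almost every $v$. Dividing by $t$ and letting $t\downarrow0$, we get $\p_wP\le\p_w^2F$ in the sense of distributions. The same holds for $-w$.

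In the coordinates $(s,\omega)$ given by $v=s(1,\omega)$, we have $\p_w=p\,\p_s+s^{-1}X\cdot\nabla$, where $X(\omega):=q-p\omega$. Thus $\p_wP=s^{-1}X\cdot\nabla P$ and $\p_w^2F=s^{-1}X\cdot(\nabla^2\beta)X$. We conclude that
\begin{equation}\label{field}
\pm X\cdot\nabla P\le X\cdot(\nabla^2\beta)X\le|X|^2\Delta\beta\quad\text{on }\R^d.
\end{equation}
Taking $p=0$ and $q$ a coordinate vector shows that $\nabla P$ is a measure of the form $g\,\Delta\beta$, with $g$ a bounded vector function. There are countably many $w$. So \eqref{field} implies, for $\Delta\beta$-almost every $\omega$, that
$$|X\cdot g(\omega)|\le|X|^2\quad\text{for all }X\text{ in the closure of }\Z^d+\Z\omega.$$
By Kronecker's theorem, this closure is $\{X\mid k\cdot X\in\Z\text{ for all }k\in\Gamma_\omega\}$. It contains the subspace $\Gamma_\omega^\perp$. Letting $X\to0$ in that subspace, we see that $g(\omega)$ lies in the span of $\Gamma_\omega$.

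In particular, $g(\omega)=0$ if $\omega$ is nonresonant. If $\Gamma_\omega=\Z k$ with $k\ne0$, the choice $X=k/|k|^2$ gives $|g(\omega)|\le1/|k|=1/\lambda(\omega)$. The remaining $\omega$ lie in countably many affine subspaces of codimension two. These carry no mass of $|\nabla P|$, because the derivative of a function of bounded variation vanishes on sets of zero $(d-1)$-dimensional Hausdorff measure \cite[Lemma 3.76]{AFP}. This proves \eqref{measure}.

Now let $d=1$ and let $v=(p,q)$ be a primitive type. Choose $w=(p',q')$ with $pq'-qp'=\pm1$, and let $t\downarrow0$ in Theorem \ref{mono}. Both derivatives at $v+tw$ tend to $\p_w^+F(v)$. Hence
$$0\le P_{q/p}-P_{q/p\pm}\le\p_w^+F(v)-\p_w^-F(v)=J(q/p).$$
For $\omega<\omega'$, \eqref{measure} bounds $|P_{\omega'-}-P_{\omega+}|$ by the sum of $J$ over $\Q\cap(\omega,\omega')$. Adding the jumps at the endpoints completes the proof of \eqref{jumps}.
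\end{proof}

\begin{example}\label{equality}
Let $\varphi,\psi$ be smooth and nondecreasing, commute with $x\mapsto x+1$, vanish on $[-\frac14,\frac14]$, and satisfy $\varphi(\frac12)=1$ and $\psi(\frac12)=0$. Let $U\ge0$ be smooth and $1$-periodic, with $U(0)=0$ and $U=1$ on $[\frac14,\frac34]$. Then $S(x,y)=(\psi(y)-\varphi(x))^2+U(x)$ satisfies {\bf A} and {\bf B}, and $\beta(0)=0$.

A sequence of type $(n,\pm1)$ either meets $[\frac14,\frac34]+\Z$ or jumps over such an interval, so its action is at least $1$. A nondecreasing integer sequence attains this value. Hence $F(n,\pm1)=1$ and $J(0)=2$. The sequence $\dots,0,\frac12,1,\dots$ also has action $1$, so $P_{0+}(\frac12)=0$. But $P_0(\frac12)=S(\frac12,\frac12)=2$, so the jump equals $J(0)$.
\end{example}

\begin{remark}
The proofs of Theorems \ref{main} and \ref{bv} use $G$ only through Proposition \ref{axioms}. They therefore also apply to the minimax barrier, which goes back to Mather's $\Delta W$ \cite{M86}. For this, let $G(v)$ be the infimum of $\max_tW_v(a(t))$ over continuous paths of nondecreasing elements of $\A_p$ with $a(1)_n=a(0)_{n+1}$.

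To check \eqref{sub}, adjoin a fixed minimizer of type $w$ to $a(t)$ and apply Lemma \ref{sort}, choosing the shift so that the sums in \eqref{sum} add. A nondecreasing sequence is determined, continuously, by its trace and this sum, so the new path is admissible. This also gives ``$\le$'' in \eqref{hom}. For ``$\ge$'', concatenate the $m$ paths $(a(t)_{s+mn})_n$, $0\le s<m$. The straight path from a minimizer to its shift gives $G-F\le\kappa|I|^2$ as before.
\end{remark}

\section{Lipschitz dependence on parameters and robustness}
\begin{theorem}\label{lip}
Let $S$ and $\tilde S$ satisfy {\bf A} and {\bf B}, with barriers $P$ and $\tilde P$. For all $\omega\in\R^d$ and $\xi\in\R$, with $K=2r|\omega|+1$,
$$|\tilde P_\omega(\xi)-P_\omega(\xi)|\le\sum_{j\in I}\sup_{\X_K}|\p_j(\tilde S-S)|.$$
\end{theorem}
\begin{proof}
By Definition \ref{def} it is enough to treat $\omega=q/p$. Put $v=(p,q)$. The potentials $S+t(\tilde S-S)$, $0\le t\le1$, satisfy {\bf A} and {\bf B}. Denote their minima by $F_t$ and $G_t$. These are minima, over fixed compact sets, of functions that are affine in $t$. So they are Lipschitz in $t$, and where they are differentiable, their derivatives equal $\tilde W_v-W_v$ evaluated at any corresponding minimizer.

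Fix such a $t$. Take a nondecreasing minimizer $a$ with $a_0\le\xi\le a_1$, and let $a_n^+:=a_{n+1}$, which is also a minimizer. If $b$ is a constrained minimizer, then by \eqref{minmax} so are $b\vee a$ and $c:=(b\vee a)\wedge a^+$. Since $a_n\le c_n\le a_{n+1}$, the sequence $c$ is nondecreasing and $\sum_{n=0}^{p-1}|c_n-a_n|\le1$. Hence
$$\Big|\frac{d}{dt}(G_t-F_t)\Big|=\big|(\tilde W_v-W_v)(c)-(\tilde W_v-W_v)(a)\big|\le\sum_{j\in I}\sup_{\X_K}|\p_j(\tilde S-S)|.$$
Integrate over $t$.
\end{proof}

It remains to verify that the barrier detects minimizers in every dimension. For $d=1$, under the conditions imposed there, this is shown in \cite[Section 3.2]{MR}. Our proof uses Percival's functional, for which see \cite{SL}.

\begin{theorem}\label{criterion}
Let $\omega$ be nonresonant. Then $P_\omega(\xi)=0$ if and only if $x_0=\xi$ for some $x\in\M_\omega$.
\end{theorem}
\begin{proof}
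By Dirichlet's theorem there are primitive types $v_n=(p_n,q_n)$ with $|p_n\omega-q_n|\to0$. Necessarily $p_n\to\infty$ and $\lambda(q_n/p_n)\to\infty$.

{\bf Step 1.} Let $y^n$ be periodic configurations of rotation vector $q_n/p_n$ and periodic action $F(v_n)+o(1)$, converging pointwise to $y$. We claim that
\begin{equation}\label{local}
W(z)-W(y)\ge P_\omega(z_0)\ge0\quad\text{whenever }z-y\text{ has finite support.}
\end{equation}
Replace $y^n$ by $z$ on a fixed finite set containing $0$ and this support, and repeat the change periodically. For large $n$ the copies do not interact. So the change in periodic action tends to $W(z)-W(y)$. The new action is at least $F(v_n)+P_{q_n/p_n}(z_0)$, and \eqref{local} follows.

{\bf Step 2.} If $P_\omega(\xi)=0$, take for $y^n$ the configurations given by nondecreasing constrained minimizers. They are Birkhoff and satisfy $|y_k^n-\xi-k\cdot q_n/p_n|\le1$. A subsequence converges to some $y$ with $y_0=\xi$, and $y\in\M_\omega$ by \eqref{local}.

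{\bf Step 3.} Conversely, let $x\in\M_\omega$ with $x_0=\xi$. If $k\cdot\omega+l>0$, the translate $(x_{i+k}+l)_i$ lies above $x$, since iterating the opposite inequality would contradict the rotation vector. Hence $x_k=\psi(k\cdot\omega)$ for a \emph{hull function} $\psi$, that is, a nondecreasing function with $\psi(t+1)=\psi(t)+1$. For any hull function $\varphi$, put
$$\mathcal L(\varphi,\alpha):=\int_0^1S\big((\varphi(t+j\cdot\alpha))_{j\in I}\big)\,dt.$$
As $\int_0^1|\varphi(t+h)-\varphi(t)|\,dt=|h|$, this is locally Lipschitz in $\alpha$, uniformly in $\varphi$. The integrand is Riemann integrable. So by equidistribution, $\mathcal L(\varphi,\omega)$ is the mean action of the configuration $\varphi(k\cdot\omega)$. This configuration is at bounded distance from $x$. Inserting it into $x$ on large cubes and using minimality gives $\mathcal L(\psi,\omega)\le\mathcal L(\varphi,\omega)$.

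Take $\varphi(t)=a_{\lfloor p_nt\rfloor}$, with $a$ a nondecreasing minimizer of type $v_n$. Then $p_n\mathcal L(\varphi,q_n/p_n)=F(v_n)$, and therefore
$$p_n\mathcal L(\psi,q_n/p_n)\le F(v_n)+O(|p_n\omega-q_n|).$$
The left side is the average, over $s\in[0,1/p_n]$, of the periodic action of $k\mapsto\psi(s+k\cdot q_n/p_n)$. So for suitable $s_n\to0$, Step 1 applies to a subsequence of $y_k^n:=\psi(s_n+k\cdot q_n/p_n)$.

Both $x_k$ and the limit $y_k$ lie between the left and right limits of $\psi$ at $k\cdot\omega$. These points are distinct modulo $1$, so $\sum_k|x_k-y_k|\le1$. Thus $W(x)-W(y)$ converges absolutely, and such differences are $\ell^1$-continuous between $x\wedge y$ and $x\vee y$. Replacing $y$ by $x$ on larger and larger cubes, we get $P_\omega(\xi)\le W(x)-W(y)$ from \eqref{local}. Replacing $x$ by $y$ on these cubes, we get $W(y)-W(x)\ge0$ from the minimality of $x$. So $P_\omega(\xi)=0$.
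\end{proof}

\begin{corollary}
Let $\omega\in\R^d$ be nonresonant, and suppose that $\M_\omega$ is a lamination for $S$. Then $\M_{\omega'}$ is a lamination for $\tilde S$ whenever $\omega'$ is nonresonant and close enough to $\omega$, and $\tilde S$ satisfies {\bf A} and {\bf B} and is close enough to $S$ in $C^1(\X_{2r|\omega|+2})$.
\end{corollary}
\begin{proof}
By Theorem \ref{criterion}, $P_\omega(\xi)>0$ for some $\xi$. Corollary \ref{cor}(iii) and Theorem \ref{lip} give $\tilde P_{\omega'}(\xi)>0$. Now apply Theorem \ref{criterion} to $\tilde S$.
\end{proof}

\end{document}
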